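\documentclass[11pt]{article}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Decision Trees for Choosing an Action\\
Logarithmic Approximation with Overlapping Regions and Arbitrary Losses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In diagnosis and active learning, costly tests are often performed only in order to choose an action, and several actions may suit the same unknown object. Finding a suitable action at minimum testing cost is known as Decision Region Determination. The approximation ratios known for its expected cost grow with the overlap among the regions and can be polynomial in the number $n$ of objects.

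We remove the dependence on the overlap. A deterministic polynomial time algorithm builds one tree whose expected cost and worst cost are both within a factor $O(\log n)$ of optimal, which is tight unless $P=NP$. More generally, for any nonnegative loss matrix, any testing budget and any fixed $\eps>0$, we come within a factor $1+\eps$ of the least expected loss attainable with that budget, while spending $O(\log n)$ times the budget.
\end{abstract}

\section{Introduction}

We begin with two situations in which information is bought for the sake of a decision.

A robot has to press a button whose position it knows only roughly \cite{javdani}. It can probe its surroundings, and every probe takes time. A movement of its finger succeeds for a whole range of positions, and each position is served by many movements. The robot can stop probing once some movement succeeds for all the positions that are still possible.

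A physician orders examinations before prescribing a treatment. Here a treatment is seldom simply right or wrong: it is associated with a loss, which depends on the disease. With a limited budget for examinations, the physician wants the expected loss to be as small as possible. This is the classical question of optimizing the value of information \cite{howard}.

Both situations are instances of the following problem.

\medskip
\noindent{\bf The Action Selection Problem.}
An instance is a tuple $(S,A,T,L,{\bf p},{\bf c})$, given explicitly. Here $S$ is a set of $n\ge2$ objects, $A$ is a set of actions and $T$ is a nonempty set of tests. An unknown object is drawn from $S$ with positive rational probabilities $p(s)$. Test $t$ has a positive integer cost $c(t)$ and gives the outcome $t(s)\in\{1,\dots,\ell\}$ on object $s$. Taking action $a$ on object $s$ causes a rational loss $L(a,s)\ge0$.

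In {\em Decision Region Determination} (DRD) \cite{javdani}, each action $a$ comes instead with a region $G_a\subseteq S$, and the region of the chosen action must contain the unknown object. When the regions partition $S$, this is the Discrete Function Evaluation Problem (DFEP) studied by Cicalese, Laber and Saettler \cite{cls}.

\medskip
\noindent{\bf Decision Tree Optimization.}
A decision tree for $U\subseteq S$ is either a leaf labeled with an action, or a test $t$ followed by a decision tree for each nonempty set $U_t^i=\{s\in U:t(s)=i\}$. We identify a node with the set of objects reaching it. For a tree $D$ for $S$, let $D(s)$ be the action taken on $s$ and let $cost(D,s)$ be the total cost of the tests applied to $s$. We set
$$cost_W(D)=\max_{s}cost(D,s),\qquad cost_E(D)=\sum_s p(s)\,cost(D,s),$$
$$risk(D)=\sum_s p(s)L(D(s),s).$$
Let $RISK_W(B)$ and $RISK_E(B)$ be the least risk of a tree with $cost_W\le B$ and with $cost_E\le B$, respectively. In DRD, a tree is {\em valid} if $s\in G_{D(s)}$ for all $s$, and we assume that a valid tree exists.

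As an example, take three objects and let the regions be the three sets of two objects. Some test is needed. However, every pair of objects shares a region, so no particular pair has to be separated. Thus the pairs of objects in different classes, which measure progress for the DFEP, have no direct counterpart in DRD.

\medskip
\noindent{\bf Our Results.}
We settle the approximability of DRD up to a constant factor. We build in polynomial time a valid tree that is an $O(\log n)$ approximation simultaneously for the expected and the worst testing cost, however the regions overlap. In fact, the whole distribution of its cost competes with that of every valid tree (Theorem \ref{theo:drd}).

This follows from a result for arbitrary losses (Theorem \ref{theo:main}). For every budget $B$ and every $\eps\in(0,1]$ we build trees $D$ and $D'$ with
\begin{align*}
risk(D)&\le(1+\eps)RISK_W(B), & cost_W(D)&=O(\eps^{-2}\log(n/\eps))\cdot B,\\
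risk(D')&\le(1+\eps)RISK_E(B), & cost_E(D')&=O(\eps^{-3}\log(n/\eps))\cdot B.
\end{align*}
We also obtain an $O(\log n)$ approximation for the Bayesian objective $cost_E+risk$. These factors do not depend on the number of actions, the losses, the probabilities or the costs, and their dependence on $n$ is optimal unless $P=NP$.

Our starting point is the central idea of \cite{cls}, which builds on Gupta {\em et al.} \cite{gupta}: choose tests greedily, under a budget, by the pairs they cover, and compare them with the path of an optimal tree that always follows the heavy outcome. What is new is the way this step is used. We run it in layers of geometrically increasing cost, and the pairs of each layer are weighted according to the failures of the layers below. As a result, an attempt to justify an action is abandoned late only if very few objects are left.

\medskip
\noindent{\bf State of the art.}
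When each object is its own region, an $O(\log n)$ approximation for the expected cost was given in \cite{gupta}; see \cite{zhuo,szyfelbein} for simpler algorithms. Disjoint regions were considered in \cite{golovin,bellala}, and the simultaneous $O(\log n)$ guarantee for them is due to \cite{cls}.

Javdani {\em et al.} \cite{javdani} introduced DRD. Let $\Delta$ be the largest number of regions containing an object, $d$ the largest size of a region, and $p_{\min}$ the smallest probability. They stated a ratio $O(\min\{\Delta,d\}\log(1/p_{\min}))$ for the expected cost, with a running time exponential in $\min\{\Delta,d\}$ in the worst case. Chen {\em et al.} \cite{chen} gave a faster algorithm whose ratio also depends on the overlap. (Both analyses use a bound on adaptive submodular cover whose original proof was flawed \cite{nansal}.) The best ratio we know of is
$$O(\log n+\min\{d,\Delta\log d\}),$$
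due to Navidi, Kambadur and Nagarajan \cite[Theorem 4.1]{navidi}. It is polynomial in $n$ when $d$ and $\Delta$ are, and it leaves open whether overlapping regions are harder to handle than disjoint ones.

The same model appears under the name of decision tables with many-valued decisions \cite{azad}. For the worst cost, the halving argument of Moshkov \cite{moshkov} and Heged\H{u}s \cite{hegedus}, with certificates found by greedy set cover, yields a ratio $O(\log^2n)$.

For general losses, heuristics have long been used \cite{turney}, and exact algorithms are known for special graphical models \cite{krause}. Nan {\em et al.} \cite{nan} trade worst cost against classification error through impurity functions. We are not aware of an earlier guarantee of the above kind for an arbitrary loss matrix.

\section{Preliminaries}

Logarithms are to base 2 unless written $\ln$. Repeating a test is useless, so any tree $D^*$ that we compare with satisfies $cost_W(D^*)\le 2^J$, where $J=\lceil\log\sum_tc(t)\rceil$. For such a tree we write
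$$y^*(s)=p(s)L(D^*(s),s).$$
For a weight function $y$ on the objects, $y(U)$ denotes $\sum_{s\in U}y(s)$; thus $y^*(S)=risk(D^*)$. The {\em spread} of a positive $y$ on $U$ is $y(U)/\min_{s\in U}y(s)$. It is at least $|U|$, and it does not increase when we pass to a subset.

Fix a budget $B\ge1$. A {\em box} is a set $F=\{s\in S: t(s)=o(t)\mbox{ for all }t\in R\}$, given by a set of tests $R$ of total cost at most $B$ and by outcomes $o(t)$.

If the ordered pair $(s,s')$ has weight $y(s)g(s')$, then the pairs of $U$ weigh $y(U)g(U)$. Product weights on pairs were used in \cite{golovin}, and judging a test by the pairs left in its worst outcome is as in \cite{slc}.

\begin{definition}[Useful tests]
Let $0<\eta<1$, and let $y,g$ be nonnegative weights with $y(U),g(U)>0$. A test $t$ is {\em $\eta$-useful} for $(U,y,g)$ if $c(t)\le B$ and, for every outcome $i$,
$$y(U_t^i)\,g(U_t^i)\le\left(1-\frac{\eta\,c(t)}{B}\right)y(U)\,g(U).$$
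\end{definition}

A useful test splits $U$ into at least two nonempty parts. The following lemma is the form in which we use the heavy outcome argument of \cite{cls}.

\begin{lemma}\label{lemma:box}
Suppose that no test is $\eta$-useful for $(U,y,g)$. Then there are outcomes $z(t)$, one for each test of cost at most $B$, such that for every box $F$, given by $R$ and $o$:
\begin{itemize}
\item[(a)] if $o=z$ on $R$, then $y(U\cap F)\ge(1-\eta)y(U)$ and $g(U\cap F)\ge(1-\eta)g(U)$;
\item[(b)] otherwise, $y(U\cap F)\le\eta\,y(U)$ and $g(U\cap F)\le\eta\,g(U)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $z(t)$ be an outcome that violates the inequality in the definition. The fractions of $y(U)$ and of $g(U)$ that lie in $U_t^{z(t)}$ are at most 1, and their product exceeds $1-\eta c(t)/B$. Hence $U\setminus U_t^{z(t)}$ holds less than an $\eta c(t)/B$ fraction of each weight. Summing over $t\in R$ gives (a). In case (b), $U\cap F\subseteq U\setminus U_t^{z(t)}$ for some $t\in R$.
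\end{proof}

We also need the following property of the central-cut ellipsoid method.

\begin{theorem}[{\cite[Theorem 3.2.1]{gls}}]\label{theo:ellipsoid}
Let $\beta,\nu>0$ be rational and let $X\subseteq[0,\beta]^n$ be closed and convex. Suppose that each query point $y$ is answered with a nonzero rational vector $q$ such that $q\cdot x\ge q\cdot y$ for all $x\in X$. Then the ellipsoid method finds an ellipsoid of volume at most $\nu$ containing $X$, in oracle-polynomial time in $n$ and the encoding lengths of $\beta$ and $\nu$.
\end{theorem}

\section{Logarithmic approximation for arbitrary losses and overlapping regions}

Our algorithm {\tt DecTree} works with a positive weight $y$, which should be thought of as a guess for $y^*$. It builds a {\em partial tree}, in which a leaf is either {\em closed}, that is, labeled with an action, or {\em open}. An open leaf will be evidence that the guess or the budget is too small. A second positive weight $\pi$ serves to control the expected cost.

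The algorithm relies on a procedure ${\tt Commit}(U,w)$, described in Section \ref{sec:key}, which tries to use one action on most of $U$. The weight $w$ records the losses of that action. The procedure returns a tree whose leaves are {\em accepted} or {\em deferred}, together with a number $val$. This number is the $w$-weight of the accepted objects plus a penalty for the deferred ones.

\begin{algorithm}[ht]
\small
{\bf Procedure} {\tt DecTree}$(U)$ \hfill (the parameters $B,\eps,y,\pi,\Gamma$ are fixed)
\begin{algorithmic}[1]
\IF{some test $t$ is $(\eps^2/8)$-useful for $(U,y,\pi)$}
\STATE {\bf return} the tree with root $t$ and a subtree {\tt DecTree}$(U_t^i)$ for each $U_t^i\ne\emptyset$ \label{line:split}
\ENDIF
\FOR{each action $a\in A$}
\STATE $w_a(s)\leftarrow\min\{p(s)L(a,s),\,3y(U)\}$ for all $s\in U$
\STATE $(D,val)\leftarrow{\tt Commit}(U,w_a)$
\IF{$val\le(1+8\eps)\,y(U)$}
\STATE label the accepted leaves of $D$ with $a$
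\STATE replace each deferred leaf $C$ with {\tt DecTree}$(C)$ and {\bf return} $D$ \label{line:commit}
\ENDIF
\ENDFOR
\STATE {\bf return} an open leaf
\end{algorithmic}
\caption{Construction of a partial tree}
\end{algorithm}

\subsection{Achieving logarithmic approximation}

The properties of {\tt DecTree} are collected in the next theorem, which is proved in Section \ref{sec:key}.

\begin{theorem}\label{theo:key}
Let $B\ge1$, $0<\eps\le1/12$ and $\Gamma\ge2$, and let $y,\pi$ be positive rational weights of spread at most $\Gamma$ on $U$. Then {\tt DecTree}$(U)$ returns in polynomial time a partial tree $D$ with the following properties.
\begin{itemize}
\item[(i)] Every root-to-leaf path costs at most $20B\eps^{-2}\log\Gamma$.
\item[(ii)] The set $Z$ of objects in closed leaves satisfies $\sum_{s\in Z}p(s)L(D(s),s)\le(1+8\eps)y(Z)$.
\item[(iii)] For every open leaf $V$ and every decision tree $D^*$ for $S$,
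$$y^*(V)>(1+\eps)y(V)\quad\mbox{or}\quad\pi(\{s\in V:cost(D^*,s)>B\})\ge\pi(V)/2.$$
\end{itemize}
\end{theorem}

We find a good guess $y$ by the round-or-cut method (see \cite{carr}). Fix $D^*$. An {\em attempt} is a polynomial time procedure that takes a positive $y$ of spread at most $2n/\eps$ on $S$. It either {\em succeeds}, returning a decision tree for $S$ of risk at most $(1+8\eps)y(S)$, or returns a nonzero vector $q\ge0$ with $q\cdot y^*\ge q\cdot y$.

\begin{lemma}\label{lemma:guess}
Let $0<\eps\le1/12$. Given an attempt, we can obtain from it a tree of risk at most $(1+14\eps)\,risk(D^*)$, in time polynomial in the input size and $1/\eps$.
\end{lemma}
\begin{proof}
For $\rho>0$ put $\gamma=\eps\rho/n$, and run the ellipsoid method with $\beta=2\rho$ and $\nu=\gamma^n/2$. If a query $y$ violates one of the inequalities $y(s)\ge\gamma$ or $y(S)\le(1+2\eps)\rho$, answer with that inequality. Otherwise $y$ has spread at most $2n/\eps$. In this case run the attempt, stop if it succeeds, and answer with $q$ if it does not.

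Suppose that $\rho\ge risk(D^*)$. Then all answers are valid for the cube $X=\prod_s[y^*(s)+\gamma,\,y^*(s)+2\gamma]$, whose volume exceeds $\nu$. By Theorem \ref{theo:ellipsoid}, some attempt must succeed. For any $\rho$, a success gives risk at most $(1+8\eps)(1+2\eps)\rho$.

Let $\omega$ be the smallest positive value of $p(s)L(a,s)$, or 1 if there is none. Try $\rho=(1+\eps)^i\omega/4$ for $i=0,1,\dots$ until the first success; this takes polynomially many values. If $risk(D^*)=0$, we succeed for $i=0$ with risk below $\omega$, hence with risk 0. Otherwise $risk(D^*)\ge\omega$ and we succeed with $\rho\le(1+\eps)risk(D^*)$. Finally, $(1+8\eps)(1+2\eps)(1+\eps)\le1+14\eps$.
\end{proof}

\begin{theorem}\label{theo:main}
Given an instance, a budget $B\ge0$ and $\eps\in(0,1]$, we can build deterministically, in time polynomial in the input size and $1/\eps$,
\begin{itemize}
\item[(a)] a tree with risk at most $(1+\eps)RISK_W(B)$ and worst testing cost $O(\eps^{-2}\log(n/\eps))\cdot B$;
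\item[(b)] a tree with risk at most $(1+\eps)RISK_E(B)$ and expected testing cost $O(\eps^{-3}\log(n/\eps))\cdot B$.
\end{itemize}
\end{theorem}
\begin{proof}
If $B<1$, only a single leaf meets the budget, and we return the best one. Let $B\ge1$, and replace $\eps$ with $\eps/14$. By Lemma \ref{lemma:guess}, it is enough to give attempts whose trees have the stated cost. We take $\Gamma=17n/\eps$.

For (a), let $D^*$ attain $RISK_W(B)$. Run {\tt DecTree}$(S)$ with $\pi=y$. If no leaf is open, we succeed by (i) and (ii). If $V$ is an open leaf, the second alternative in (iii) is impossible, so we return the indicator vector $q={\bf 1}_V$.

For (b), let $D^*$ attain $RISK_E(B)$. We start from the single open leaf $S$ and go through phases $j=0,\dots,J$. Phase $j$ replaces each open leaf $U$ with {\tt DecTree}$(U)$, run with budget $2^j$, the given $y$, and
$$\pi(s)=p(s)+\frac{\eps}{16}\cdot\frac{p(U)}{|U|}.$$
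This weight has spread at most $\Gamma$ on $U$. Let ${\cal O}_j$ be the family of open leaves after phase $j$ and let $\alpha_j$ be their total probability. Put $\alpha_{-1}=1$ and $M=\sum_{j=0}^J2^j\alpha_j$, so that $\sum_{j=0}^J2^j\alpha_{j-1}\le1+2M$. Call $V$ {\em underestimated} if $y^*(V)>(1+\eps)y(V)$.

If there is a leaf $V\in{\cal O}_J$, it is underestimated by (iii), since $cost_W(D^*)\le2^J$. We then return ${\bf 1}_V$.

If ${\cal O}_J$ is empty and $M\le20B/\eps$, we succeed. Indeed, each object is closed exactly once, so (ii) bounds the risk by $(1+8\eps)y(S)$. By (i), the expected cost is at most $20(1+2M)\eps^{-2}\log\Gamma=O(\eps^{-3}\log(n/\eps))\cdot B$.

It remains to consider $M>20B/\eps$. Let $H_j=\{s:cost(D^*,s)>2^j\}$, and note that $\sum_j2^jp(H_j)\le2\,cost_E(D^*)\le2B$. If $V\in{\cal O}_j$ is not underestimated, then (iii) gives $p(V)\le\pi(V)\le2\pi(V\cap H_j)$. So these leaves have total probability at most $2p(H_j)+\eps\alpha_{j-1}/8$. Over all phases, they contribute to $M$ at most
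$$4B+\frac{\eps}{8}(1+2M)\le5B+\frac{\eps M}{4}\le\frac{\eps M}{2}.$$
We return
$$q=\sum_{j=0}^J\sum_{V\in{\cal O}_j}\frac{2^jp(V)}{y(V)}\,{\bf 1}_V.$$
This vector satisfies $q\cdot y=M$ and $q\cdot y^*\ge(1+\eps)(1-\eps/2)M\ge M$.
\end{proof}

\begin{corollary}\label{cor:sum}
The minimization of $cost_E(D)+risk(D)$ admits an $O(\log n)$ approximation.
\end{corollary}
\begin{proof}
Apply (b) with $\eps=1$ and $B=0,1,2,4,\dots,2^J$, and keep the best tree. The expected testing cost of an optimal tree is 0 or at least 1, so some $B$ lies between that cost and twice that cost.
\end{proof}

We now turn to overlapping regions. Probabilities refer to an object $s$ drawn from ${\bf p}$.

\begin{theorem}\label{theo:drd}
Given an instance of DRD and $\eps\in(0,1]$, we can build deterministically, in time polynomial in the input size and $1/\eps$, a valid tree $D$ such that for every valid tree $D^*$ and every $\tau\ge0$,
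\begin{equation}\label{eq:tail}
\Pr[cost(D,s)>\lambda\tau]\le(1+\eps)\Pr[cost(D^*,s)>\tau],
\end{equation}
where $\lambda=O(\eps^{-2}\log(n/\eps))$. For $\eps=1$, the tree $D$ is an $O(\log n)$ approximation for both the expected and the worst testing cost.
\end{theorem}
\begin{proof}
If some region equals $S$, return a single leaf. Otherwise every valid tree pays at least 1 on every object, so (\ref{eq:tail}) is trivial for $\tau<1$.

Set $L(a,s)=0$ if $s\in G_a$ and $L(a,s)=3/p_{\min}$ if not. Add an action {\em abstain}, with loss 1 on every object. For $j=0,\dots,J$, let $D_j$ be the tree of Theorem \ref{theo:main}(a) for the budget $2^j$. Its worst cost is at most $\lambda_02^j$, with $\lambda_0=O(\eps^{-2}\log(n/\eps))$.

Modify $D^*$ so that it abstains whenever its next test would bring the total cost above $2^j$. This shows that
$$risk(D_j)\le(1+\eps)\Pr[cost(D^*,s)>2^j]\le2.$$
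One wrong region would contribute at least 3 to the risk. Hence $D_j$ never names a wrong region, and its risk is its probability of abstaining. In particular, $D_J$ never abstains.

Let $D$ run $D_0,D_1,\dots$ until one of them names a region, as in the doubling scheme of \cite{blum}. This tree is valid and has at most $n$ leaves. For $\tau\ge1$ let $j=\min\{\lceil\log\tau\rceil,J\}$. If $D_j$ does not abstain on $s$, then $cost(D,s)\le\lambda_02^{j+1}\le4\lambda_0\tau$. This proves (\ref{eq:tail}) with $\lambda=4\lambda_0$.

Integrating (\ref{eq:tail}) over $\tau$ gives $cost_E(D)\le(1+\eps)\lambda\,cost_E(D^*)$. Taking $\tau=cost_W(D^*)$ gives $cost_W(D)\le\lambda\,cost_W(D^*)$. Since $D$ does not depend on $D^*$, both guarantees hold together.
\end{proof}

\subsection{The proof of Theorem \ref{theo:key}}\label{sec:key}

We first explain the difficulty. Greedily ruling out the objects on which an action is bad costs about $B\log n$. An unexpected outcome near the end may make the action unusable, while only halving the set of objects. If this happens $\log n$ times, we pay $B\log^2n$. The procedure {\tt Commit} avoids this by inserting, near the root, tests that expose large failures early.

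Throughout the description and the three lemmas below, $U$ is fixed and $0\le w(s)\le3y(U)$. Let $m$ be the least integer with $2^{2^m}>\Gamma$, so that $2^m\le2\log\Gamma$.

\medskip
\noindent{\bf Layers.}
We maintain a tree of tests divided into layers $0,\dots,m$. Layer 0 is a tree for $U$, and layer $j$ consists of one tree for each leaf of layer $j-1$. The leaves of layer $j$ are called {\em $j$-cells}; they partition $U$. At the start there are no tests, and $U$ is the only $j$-cell for every $j$.

To {\em insert} $t$ at a $j$-cell $C$, we append $t$ to layer $j$ at $C$. Below each nonempty $C_t^i$ we place a copy, restricted to $C_t^i$, of the layers that were below $C$. Thus every object of $C$ gains one test in layer $j$, and the cells of layers $j,\dots,m$ inside $C$ are split by $t$.

\medskip
\noindent{\bf Blocks.}
A $j$-cell $C$ is {\em large} if $y(C)>2^{-2^j}y(U)$. By the choice of $m$, all $m$-cells are large. For $0\le j\le m$, the {\em $j$-block} of $s$ is the $i$-cell of $s$, where $i\ge j$ is the least index for which this cell is large. The $(m+1)$-blocks are the singletons. The following facts are immediate.
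\begin{itemize}
\item[(B1)] The $j$-blocks partition each $j$-cell, and the $(j+1)$-blocks partition each $j$-block.
\item[(B2)] A $j$-block is a large $j$-cell, or else $j<m$ and it is also a $(j+1)$-block.
\item[(B3)] An insertion can only refine the partition into $j$-blocks, since cells only shrink and hence the index $i$ never decreases.
\end{itemize}

\noindent{\bf Weights.}
Let $\kappa_j=2^{2^j+j+2}/\eps$. We set $g_{m+1}=w$ and define $g_m,\dots,g_0$ in turn. For a $j$-block $C$ put
$$u=g_{j+1}(C),\qquad k=\kappa_j\,y(C),\qquad r=r_j(C)=\frac{u}{u+k},$$
and let
\begin{equation}\label{eq:g}
g_j(s)=(1-r)^2g_{j+1}(s)+r^2\kappa_j\,y(s)\qquad(s\in C).
\end{equation}
Summing over $C$, we get
\begin{equation}\label{eq:series}
g_j(C)=\frac{uk}{u+k}=(1-r)u=rk=\min_{x\in\mathbb R}\left((1-x)^2u+x^2k\right).
\end{equation}
So $g_j(C)$ is a smooth minimum of the price $u$ of going on and the price $k$ of giving up. It is also the conductance of two conductors $u$ and $k$ in series. The last equality in (\ref{eq:series}) and the claim in Lemma \ref{lemma:cost} are instances of Dirichlet's principle and Rayleigh's monotonicity law \cite{doyle}.

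\medskip
\noindent{\bf Deferred blocks.}
Let $\eps_j=\eps\,2^{-j-1}$. For $0\le j\le m$, a $j$-block $C$ is {\em marked} if $r_j(C)>\eps_j$. It is {\em deferred} if it is marked and lies in no marked block of smaller index. Its {\em penalty} is then
$$\eps_j\kappa_j\,y(C)=2^{2^j+1}y(C).$$
The deferred blocks are disjoint, and each of them is a cell, hence a node of the tree.

\begin{algorithm}[ht]
\small
{\bf Procedure} {\tt Commit}$(U,w)$
\begin{algorithmic}[1]
\STATE start with no tests, and compute the blocks and the weights $g_j$
\WHILE{there are $j\le m$, a large $j$-cell $C$ with $g_{j+1}(C)>\eps\,y(C)$, and a test $t$ that is $\eps$-useful for $(C,y,g_{j+1})$}
\STATE insert $t$ at $C$, and recompute the blocks and the weights
\ENDWHILE
\STATE cut the tree at each deferred block, making it a deferred leaf
\STATE declare all other leaves accepted, and let $K$ be their union
\STATE {\bf return} the tree and $val=w(K)+{}$(the sum of the penalties)
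\end{algorithmic}
\caption{Trying one action}
\end{algorithm}

\begin{lemma}\label{lemma:cost}
{\tt Commit} runs in polynomial time. For every object, the tests applied to it in layer $j$ cost at most $2^jB/\eps^2$ in total.
\end{lemma}
\begin{proof}
An insertion at a $j$-cell increases the number of $j$-cells, so there are at most $(m+1)|U|$ insertions. The weights are recomputed from $y$ and $w$ each time. By (\ref{eq:series}), each nonzero block total $g_j(C)$ is given by a formula with $O(m|U|)$ sums and reciprocals in the numbers $w(s)$ and $\kappa_iy(s)$. Hence these totals, the ratios $r_j(C)$ and the values $g_j(s)$ have polynomial encoding length.

\medskip
\noindent{\em Claim.} Let $g_j$ and $g'_j$ be the weights before and after an insertion. Then $g'_j(C')\le g_j(C')$ for every $j$-block $C'$ of the new tree.

This is trivial for $j=m+1$. For $j\le m$, by (B3) the set $C'$ lies in an old $j$-block $C$; let $r=r_j(C)$ be its old ratio. By (B1) and downward induction, $g'_{j+1}(C')\le g_{j+1}(C')$. Taking $x=r$ in (\ref{eq:series}) and using (\ref{eq:g}), we obtain
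$$g'_j(C')\le(1-r)^2g'_{j+1}(C')+r^2\kappa_jy(C')\le g_j(C'),$$
which proves the claim.

\medskip
Fix $s$ and $j$, and let $\Phi=y(C)g_{j+1}(C)$, where $C$ is the current $j$-cell of $s$. After any insertion, the new $j$-cell $C'\subseteq C$ of $s$ is a union of new $(j+1)$-blocks. By the claim, the new value of $\Phi$ is at most $y(C')g_{j+1}(C')$. Therefore $\Phi$ never increases, and inserting $t$ at the $j$-cell of $s$ multiplies it by at most $e^{-\eps c(t)/B}$.

Initially $\Phi\le\kappa_{j+1}y(U)^2$. For $j<m$ this follows from (\ref{eq:series}), and for $j=m$ from $w(U)\le3\Gamma y(U)$. Just before any insertion at the $j$-cell of $s$, the loop condition gives $\Phi>\eps\,y(C)^2>\eps\,2^{-2^{j+1}}y(U)^2$. So these insertions, except the last one, cost at most
$$\frac B\eps\ln\frac{\kappa_{j+1}2^{2^{j+1}}}{\eps}
=\frac B\eps\left((2^{j+2}+j+3)\ln2+2\ln\frac1\eps\right)
\le\frac B\eps\left(5\cdot2^j+2\ln\frac1\eps\right).$$
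The last one costs at most $B$. The lemma follows because $\eps^2+5\eps+2\eps\ln(1/\eps)<1$ for $\eps\le1/12$.
\end{proof}

The next lemma says that the final weights compete with every box. Its proof is in the appendix.

\begin{lemma}\label{lemma:value}
When the {\bf while} loop ends, every box $F$ satisfies
$$(1-2\eps)\,g_0(U)\le w(U\cap F)+\eps\,y(U)+\frac8\eps\,y(U\setminus F).$$
\end{lemma}

\begin{lemma}\label{lemma:round}
The output of {\tt Commit} has the following properties.
\begin{itemize}
\item[(a)] $w(K)+4y(U\setminus K)\le val\le g_0(U)/(1-\eps)$.
\item[(b)] Every root-to-leaf path costs at most $4B\eps^{-2}\log\Gamma$.
\item[(c)] If $val\le2y(U)$, the path to a deferred leaf $C$ costs at most $4B\eps^{-2}\log(y(U)/y(C))$.
\end{itemize}
\end{lemma}
\begin{proof}
The first inequality in (a) holds because $2^{2^j+1}\ge4$. For the second, consider a $j$-block $C$ that lies in no marked block of smaller index. Let $val(C)$ be $w(K\cap C)$ plus the penalties of the deferred blocks inside $C$. We show by downward induction that
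$$g_j(C)\ge val(C)\prod_{i=j}^m(1-\eps_i).$$
For $j=m+1$, $C$ is a singleton of $K$ and equality holds. If $C$ is marked, it is deferred, and (\ref{eq:series}) gives $g_j(C)=rk>\eps_j\kappa_jy(C)=val(C)$. If it is not marked, then $g_j(C)=(1-r)u\ge(1-\eps_j)g_{j+1}(C)$, and we apply the hypothesis to the $(j+1)$-blocks inside $C$. Summing over the 0-blocks and using $\sum_i\eps_i\le\eps$ proves (a).

By Lemma \ref{lemma:cost}, the path to an $i$-cell costs less than $2^{i+1}B/\eps^2$. Since $2^m\le2\log\Gamma$, we get (b).

For (c), let $C$ be a deferred $j$-block, and let $i\ge j$ be the index in the definition of that block. If $i=j$, then $C$ is a large $j$-cell and its penalty exceeds $2y(U)$, a contradiction. So $i>j$, and the $(i-1)$-cell containing $C$ is not large. Hence $\log(y(U)/y(C))\ge2^{i-1}$, and (c) follows.
\end{proof}

\noindent{\bf Proof of Theorem \ref{theo:key}.}
Consider a call on a set $U'$ that returns in line \ref{line:commit} with action $a$. Then $val\le(1+8\eps)y(U')\le2y(U')$. By Lemma \ref{lemma:round}(a), the deferred objects weigh at most $y(U')/2$. Thus, both here and in line \ref{line:split}, the recursive calls are made on disjoint proper subsets. There are fewer than $2n$ calls, and the running time is polynomial.

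In the same call, $w_a(K)\le val<3y(U')$, so $w_a(s)=p(s)L(a,s)$ on $K$. Moreover,
$$w_a(K)\le(1+8\eps)y(U')-4y(U'\setminus K)\le(1+8\eps)y(K).$$
The sets $K$ of all such calls partition $Z$, which proves (ii).

For (i), follow a root-to-leaf path. The product $y(U')\pi(U')$ of the current set never increases, and it decreases overall by a factor of at most $\Gamma^2$. A test $t$ chosen in line \ref{line:split} multiplies it by at most $e^{-\eps^2c(t)/(8B)}$. So these tests cost at most $16B\eps^{-2}\ln\Gamma\le12B\eps^{-2}\log\Gamma$ in total. For the parts of the path that end in deferred leaves, the bounds of Lemma \ref{lemma:round}(c) telescope to at most $4B\eps^{-2}\log\Gamma$. At most one part ends in an accepted leaf, and Lemma \ref{lemma:round}(b) applies to it. Adding the three bounds gives (i).

For (iii), let $V$ be an open leaf. Lemma \ref{lemma:box} applies to $(V,y,\pi)$ with $\eta=\eps^2/8$ and provides outcomes $z(t)$. Walk down $D^*$ from its root along these outcomes. Stop at a leaf, or at the first node whose test would bring the total cost above $B$. By Lemma \ref{lemma:box}(a), the branches we follow are nonempty, and the final node is a box $F$ with
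$$y(V\setminus F)\le\frac{\eps^2}{8}\,y(V)\qquad\mbox{and}\qquad\pi(V\cap F)\ge\frac{\pi(V)}2.$$
If $F$ is an internal node, then $cost(D^*,s)>B$ on $F$, and the second alternative holds. Otherwise $F$ is a leaf with some action $a$, and $w_a(V\cap F)\le y^*(V)$. Suppose that $y^*(V)\le(1+\eps)y(V)$. By Lemmas \ref{lemma:value} and \ref{lemma:round}(a), the call ${\tt Commit}(V,w_a)$ returns
$$val\le\frac{1+3\eps}{(1-\eps)(1-2\eps)}\,y(V)\le\frac{1+3\eps}{1-3\eps}\,y(V)\le(1+8\eps)\,y(V).$$
Then $V$ would not be open. Hence the first alternative holds. \qed

\section{The logarithmic factor cannot be improved}

It is proved in \cite[Theorem 5]{cls} that, unless $P=NP$, neither the expected nor the worst testing cost of the DFEP can be approximated within $o(\log n)$ in polynomial time. This lower bound carries over to all our guarantees.

\begin{corollary}
Unless $P=NP$, the factor $\log n$ cannot be replaced with $o(\log n)$ in either part of Theorem \ref{theo:main} for fixed $\eps$, in Corollary \ref{cor:sum}, or for either cost in Theorem \ref{theo:drd}.
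\end{corollary}
\begin{proof}
The DFEP is a special case of DRD. For the other statements, take an instance of the DFEP and create one action for each class. Give it loss 0 on its class and loss $n2^J/p_{\min}$ elsewhere.

If $B$ is at least the optimal testing cost of the DFEP, the optimal risk for the budget $B$ is 0. So we could run an improved version of Theorem \ref{theo:main} with $B=0,1,2,4,\dots,2^J$ and keep the cheapest tree of risk 0. This would be an $o(\log n)$ approximation for the DFEP.

For $cost_E+risk$, the optimum is at most $2^J$, while a tree that makes an error has value at least $n2^J$. For large $n$, an $o(\log n)$ approximation therefore makes no error, and it again approximates the DFEP.
\end{proof}

\section{Final remarks and Future Directions}

The approximation threshold of DRD is $\Theta(\log n)$ for both the expected and the worst testing cost, as it is for disjoint classes. For arbitrary losses, a logarithmic increase of the budget is both sufficient and necessary for coming close to the optimal risk in polynomial time.

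We have not optimized the constants or the dependence on $\eps$. We do not know whether the factor $1+\eps$ in Theorem \ref{theo:main} can be replaced with 1. Finally, {\tt DecTree} examines the actions one at a time. It would be interesting to handle exponentially large families of actions, such as the paths of a graph, which are accessible only through an optimization oracle.

\begin{thebibliography}{99}
\small
\bibitem{azad} M. Azad, I. Chikalov, M. Moshkov, B. Zielosko. A greedy algorithm for construction of decision trees for tables with many-valued decisions -- a comparative study. {\em Fundamenta Informaticae}, 2013.
\bibitem{bellala} G. Bellala, S. Bhavnani, C. Scott. Group-based active query selection for rapid diagnosis in time-critical situations. {\em IEEE Trans. Inf. Theory} 58, 2012.
\bibitem{blum} A. Blum, P. Chalasani, D. Coppersmith, W. Pulleyblank, P. Raghavan, M. Sudan. The minimum latency problem. {\em STOC}, 1994.
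\bibitem{carr} R. Carr, L. Fleischer, V. Leung, C. Phillips. Strengthening integrality gaps for capacitated network design and covering problems. {\em SODA}, 2000.
\bibitem{chen} Y. Chen, S. Javdani, A. Karbasi, J. A. Bagnell, S. Srinivasa, A. Krause. Submodular surrogates for value of information. {\em AAAI}, 2015.
\bibitem{cls} F. Cicalese, E. Laber, A. M. Saettler. Decision trees for function evaluation: simultaneous optimization of worst and expected cost. arXiv:1309.2796.
\bibitem{doyle} P. Doyle, J. L. Snell. {\em Random Walks and Electric Networks}. MAA, 1984.
\bibitem{golovin} D. Golovin, A. Krause, D. Ray. Near-optimal Bayesian active learning with noisy observations. {\em NIPS}, 2010.
\bibitem{gls} M. Gr\"otschel, L. Lov\'asz, A. Schrijver. {\em Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem{gupta} A. Gupta, V. Nagarajan, R. Ravi. Approximation algorithms for optimal decision trees and adaptive TSP problems. {\em Math. Oper. Res.} 42, 2017.
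\bibitem{hegedus} T. Heged\H{u}s. Generalized teaching dimensions and the query complexity of learning. {\em COLT}, 1995.
\bibitem{howard} R. A. Howard. Information value theory. {\em IEEE Trans. Systems Science and Cybernetics} 2, 1966.
\bibitem{javdani} S. Javdani, Y. Chen, A. Karbasi, A. Krause, J. A. Bagnell, S. Srinivasa. Near optimal Bayesian active learning for decision making. {\em AISTATS}, 2014.
\bibitem{krause} A. Krause, C. Guestrin. Optimal value of information in graphical models. {\em JAIR} 35, 2009.
\bibitem{moshkov} M. Moshkov. Conditional tests. {\em Problemy Kibernetiki} 40, 1983 (in Russian).
\bibitem{nansal} F. Nan, V. Saligrama. Comments on the proof of adaptive stochastic set cover based on adaptive submodularity and its implications for the group identification problem. {\em IEEE Trans. Inf. Theory} 63, 2017.
\bibitem{nan} F. Nan, J. Wang, V. Saligrama. Max-cost discrete function evaluation problem under a budget. arXiv:1501.02702.
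\bibitem{navidi} F. Navidi, P. Kambadur, V. Nagarajan. Adaptive submodular ranking and routing. {\em Operations Research} 68, 2020. arXiv:1606.01530.
\bibitem{slc} A. Saettler, E. Laber, F. Cicalese. Trading off worst and expected cost in decision tree problems and a value dependent model. arXiv:1406.3655.
\bibitem{szyfelbein} M. Szyfelbein. Simpler logarithmic approximation algorithms for the optimal decision tree and adaptive set cover. arXiv:2604.12036.
\bibitem{turney} P. Turney. Cost-sensitive classification: empirical evaluation of a hybrid genetic decision tree induction algorithm. {\em JAIR} 2, 1995.
\bibitem{zhuo} Z. Zhuo, V. Nagarajan. A simple approximation algorithm for optimal decision tree. arXiv:2505.15641.
\end{thebibliography}

\appendix

\section{The proof of Lemma \ref{lemma:value}}

\noindent{\bf Lemma \ref{lemma:value}.}
{\em When the {\bf while} loop ends, every box $F$ satisfies}
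$$(1-2\eps)\,g_0(U)\le w(U\cap F)+\eps\,y(U)+\frac8\eps\,y(U\setminus F).$$

\begin{proof}
Fix $F$ and define the additive set function
$$b(C)=w(C\cap F)+\eps\,y(C).$$
We first classify the blocks. We then prove an inequality whose error term does not grow from one layer to the next.

\medskip
\noindent{\bf Claim 1.} For $0\le j\le m$, every $j$-block $C$ is of at least one of the following types:
\begin{itemize}
\item {\em negligible}: $g_{j+1}(C)\le\eps\,y(C)$;
\item {\em inside}: $y(C\cap F)\ge(1-\eps)y(C)$ and $g_{j+1}(C\cap F)\ge(1-\eps)g_{j+1}(C)$;
\item {\em outside}: $y(C\cap F)\le\eps\,y(C)$ and $g_{j+1}(C\cap F)\le\eps\,g_{j+1}(C)$.
\end{itemize}

We use downward induction and (B2). Suppose that $C$ is a large $j$-cell and is not negligible. Since the loop has ended, no test is $\eps$-useful for $(C,y,g_{j+1})$. By Lemma \ref{lemma:box}, $C$ is inside or outside.

If $C$ is not a large $j$-cell, then $j<m$ and $C$ is a $(j+1)$-block, so it has a type with respect to $g_{j+2}$. By (\ref{eq:g}), the weight $g_{j+1}$ is on $C$ a combination of $g_{j+2}$ and $y$ with fixed nonnegative coefficients. By (\ref{eq:series}), $g_{j+1}(C)\le g_{j+2}(C)$. Hence $C$ has the same type with respect to $g_{j+1}$.

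\medskip
\noindent{\bf Claim 2.} For $0\le j\le m+1$, every $j$-block $C$ satisfies
$$g_j(C\cap F)\le b(C)+\eps\,g_j(C).$$

This is clear for $j=m+1$, because $g_{m+1}=w$. Let $j\le m$, and let $u,k,r$ be the numbers attached to $C$.

If $C$ is negligible, then $g_j(C\cap F)\le g_j(C)\le u\le\eps y(C)\le b(C)$.

If $C$ is outside, then (\ref{eq:g}) gives $g_j(C\cap F)\le\eps\,g_j(C)$.

Let $C$ be inside. Summing the induction hypothesis over the $(j+1)$-blocks in $C$, we get
$$(1-\eps)u\le g_{j+1}(C\cap F)\le b(C)+\eps u,$$
and therefore
\begin{equation}\label{eq:inside}
(1-2\eps)\,u\le b(C).
\end{equation}
In particular $u\le2b(C)$. By (\ref{eq:series}), $r^2k=r(1-r)u\le2r(1-r)b(C)$. Using (\ref{eq:g}), we conclude that
\begin{eqnarray*}
g_j(C\cap F)&\le&(1-r)^2\bigl(b(C)+\eps u\bigr)+r^2k\\
&\le&\bigl((1-r)^2+2r(1-r)\bigr)b(C)+\eps(1-r)^2u\\
&\le&b(C)+\eps\,g_j(C).
\end{eqnarray*}
The last step uses $(1-r)^2+2r(1-r)=1-r^2$ and $g_j(C)=(1-r)u$. This proves the claim.

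\medskip
Now let $C$ be a 0-block. If it is negligible, then $g_0(C)\le b(C)$. If it is inside, then $(1-2\eps)g_0(C)\le b(C)$, by (\ref{eq:inside}) and $g_0(C)\le u$. If it is outside, then $g_0(C)\le\kappa_0y(C)\le\kappa_0\,y(C\setminus F)/(1-\eps)$. In all three cases,
$$(1-2\eps)\,g_0(C)\le b(C)+\kappa_0\,y(C\setminus F).$$
Since $\kappa_0=8/\eps$, summing over the 0-blocks proves the lemma.
\end{proof}

\end{document}
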